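# Closing Shafarevich's gap in large embedding dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafarevich's gap problem asks when the local algebras with Hilbert function $(1,n,r)$ form an irreducible component of the Hilbert scheme of points, and when they are smoothable. We prove that for large $n$ they form a component exactly when $3\le r\le (n^2-1)/3$, and that the component with $r=(n^2-1)/3$ is generically nonreduced. For every $n\ge6$ we prove that they are all smoothable exactly when $r\le 2$ or $r\ge\binom n2-2$. This settles the problem for all but finitely many pairs $(n,r)$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero. Put $S=k[x_1,\dots,x_n]$, $V=S_1$ and $\mathfrak m=(V)$. Fix $1\le r\le\binom{n+1}2$ and set
$$q=\binom{n+1}2-r,\qquad d=1+n+r .$$
A $q$-dimensional space of quadrics $Q\subset S_2$ defines an ideal $I_Q=Q+\mathfrak m^3$ with Hilbert function $(1,n,r)$. The translates of these ideals form an irreducible closed subset
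$$\mathcal V_{n,r}\subset \operatorname{Hilb}^d(\mathbb A^n),\qquad \dim\mathcal V_{n,r}=qr+n .$$
We call $\mathcal V_{n,r}$ *smoothable* if it lies in the closure of the locus of reduced schemes.

### Previous results

The locus is smoothable for $r\le2$ ([AEI, §7.2], [CEVV, §4]). Iarrobino and Emsalem [IE] showed that $\mathcal V_{4,3}$ is a component. Shafarevich [S] proved the following.

> $\mathcal V_{n,r}$ is a generically reduced component if $3\le r\le \frac{(n-1)(n-2)}6+2$ and $(n,r)\ne(5,4)$. It is not a component if $r>\frac{n^2-1}3$.

*Shafarevich's gap* [J1, Problem XVI] is the problem of deciding, for $r>\frac{(n-1)(n-2)}6+2$, when $\mathcal V_{n,r}$ is a component and when it is smoothable. Zhao [Z] completed the case $n=5$ by computer, following [GKS] and [GGGL]. This is the only case recorded as solved in the 2026 update of [J1]. Anan'in and Mavlyutov [AM, M] also continued Shafarevich's work on components. Generically nonreduced components with other Hilbert functions were found in [J2].

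### Results

**Theorem A.** *Let $n\ge10^7$. Then $\mathcal V_{n,r}$ is an irreducible component if and only if $3\le r\le\frac{n^2-1}3$. If $r=\frac{n^2-1}3$, this component is generically nonreduced.*

**Theorem B.** *Let $n\ge6$. Then $\mathcal V_{n,r}$ is smoothable if and only if $r\le2$ or $r\ge\binom n2-2$.*

The new content is that Shafarevich's upper bound is sharp, that the endpoint is a nonreduced component, and the smoothability in Theorem B. The usual method, which matches the tangent space with the dimension of the family, cannot prove Theorem A because of the nonreduced endpoint.

For smaller $n$ we add a supplement that roughly doubles Shafarevich's range.

**Theorem C.** *If $n\ge17$ and $3\le r\le\frac{(n-1)(n-2)}3$, then $\mathcal V_{n,r}$ is a generically reduced component.*

I have not had access to the exact ranges in [AM, M], so Theorem C, and the corresponding range of Theorem A, may overlap with them.

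The constant $10^7$ is not optimized. For $n<10^7$ the component question is not fully settled here; when $n\ge17$, at most $n-1$ values of $r$ remain for each $n$. We also do not decide generic reducedness for $\frac{(n-1)(n-2)}3<r<\frac{n^2-1}3$.

### Method

Abdallah, Emsalem and Iarrobino [AEI] study an algebra with $\mathfrak m^3=0$ through its linear system of quadrics and the dual system. They use dimension counts in the Grassmannian to find the special subsystems of a general system. Their central fact is that a general net of conics is a *Jacobian system*, the span of the partial derivatives of a cubic.

Jacobian systems also appear in our proof, as an obstruction. A nontrivial deformation of $I_Q$ forces the dual system $Q^\perp$ to contain most of a large sum of Jacobian systems. A dimension count shows that a general system does not.

## 2. Preliminaries

### Lifts

Let $\mathcal U\subset\operatorname{Hilb}^d(\mathbb A^n)$ be the open set of ideals $J$ for which $S_{\le1}\to S/J$ is injective and $S_{\le2}\to S/J$ is surjective. It contains $\mathcal V_{n,r}$. Taking the quadratic parts of the elements of $J\cap S_{\le2}$ gives a morphism
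$$\pi:\mathcal U\to \operatorname{Gr}(q,S_2).$$
We call $J$ a *lift* of $Q=\pi(J)$. Translates of lifts of $Q$ are lifts of $Q$.

The ideal of top-degree forms of $J$ has Hilbert function $(1,n,r)$, so it equals $I_Q$. Thus $I_Q$ is the flat limit of the dilates of $J$.

A lift is *trivial* if it is a translate of $I_Q$. If a general $Q$ has only trivial lifts, then $\mathcal V_{n,r}$ contains a nonempty open subset of the Hilbert scheme, and so is a component.

### Duality

Put $D_j=S_j^*$. Write elements of $S^*=\prod_j D_j$ as $\eta=\sum\eta_j$, and let $S$ act by $(g\circ\eta)(h)=\eta(gh)$. We identify $\bigoplus D_j$ with $\operatorname{Sym}D_1$, on which $V$ acts by derivations.

The *Jacobian system* of a cubic $C\in D_3$ is $\partial C=V\circ C\subset D_2$. For a subspace $F\subset D_2$, put
$$F^{(1)}=\{C\in D_3:\partial C\subset F\},\qquad \operatorname{rk}(Q,F)=\dim F/(F\cap Q^\perp).$$
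The latter is the rank of the pairing $Q\times F\to k$.

**Lemma 1.** *Let $0\le c<\min(m,q)$. Let $\mathcal F\subset\operatorname{Gr}(m,D_2)$ be constructible with $\dim\mathcal F<(m-c)(q-c)$. Then a general $Q$ satisfies $\operatorname{rk}(Q,F)>c$ for all $F\in\mathcal F$.*

*Proof.* For fixed $F$, the condition $\operatorname{rk}(Q,F)\le c$ defines either the empty set or a Schubert variety of codimension $(m-c)(q-c)$. The union of these over $\mathcal F$ is not dense. ∎

Put $q_0=(n+1)(n+2)/6$. Then $r\le(n^2-1)/3$ is equivalent to $q\ge q_0$. We will use the identity
$$uq_0-\binom{u+2}3=\frac{u(n-u)(n+u+3)}6. \tag{1}$$

**Lemma 2** (Hochster–Laksov [HL]). *If $n\ge2$ and $q\ge q_0$, a general $Q$ satisfies $VQ=S_3$.*

*Proof.* Otherwise $\partial C\subset Q^\perp$ for some cubic $C\neq0$. If $\dim\partial C=u$, then $C$ is a form in $u$ variables. Such systems $\partial C$ depend on at most $u(n-u)+\binom{u+2}3-1$ parameters. By (1) this is less than $uq_0$. Apply Lemma 1 with $c=0$. ∎

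**Lemma 3.**

(a) *The Hilbert function of a standard graded algebra satisfies $h_{j+1}\le h_j^{3/2}$ for $j\ge2$.*

(b) *$\dim F^{(1)}\le(\dim F)^{3/2}$ for every $F\subset D_2$.*

(c) *Let $\mathfrak a\subset S_{\mathfrak m}$ be a proper ideal of colength at most $m$ whose quotient has embedding dimension $w$. Then $\mathfrak a$ needs at most $n+\binom{w+1}2+m^{3/2}$ generators.*

*Proof.* (a) Assume $h_j>0$, and write $h_j=\sum_{i=i_0}^j\binom{a_i}i$ with $a_j>\dots>a_{i_0}\ge i_0\ge1$. Macaulay's theorem [BH, Theorem 4.2.10] gives
$$h_{j+1}\le\sum_i\binom{a_i}i\frac{a_i+1}{i+1}.$$
Put $t=a_j-j$. Each fraction is at most $1+t/2$, and $h_j\ge\binom{t+2}2\ge(1+t/2)^2$.

(b) The space $F^{(1)}$ is dual to the degree-three part of $S/(F^\perp)$. Apply (a).

(c) It suffices to bound the number of generators of the ideal $\mathfrak a^*$ of lowest-degree forms. Let $h$ be the Hilbert function of $S/\mathfrak a^*$. There are $n-w$ linear generators and at most $\binom{w+1}2$ quadratic ones. For $j\ge2$, applying (a) to $S/(\mathfrak a_j^*)$ gives at most $h_j^{3/2}$ generators of degree $j+1$. Finally, $\sum h_j^{3/2}\le m^{3/2}$. ∎

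The next lemma counts cubics most of whose derivatives lie in a given system.

**Lemma 4.** *Let $F\subset D_2$, let $U\subset D_1$ have dimension $u$, and let $K=U^\perp\subset V$. Put*
$$N=\{C\in D_3:K\circ C\subset F\},\qquad v=\dim(F\cap UD_1).$$
*Then*
$$\dim N\le\binom{u+2}3+(n-u)\dim F, \tag{2}$$
$$\dim N\le\binom{u+2}3+n\binom{u+1}2+\binom{v+1}2+(\dim F)^{3/2}. \tag{3}$$

*Proof.* The map $N\to\operatorname{Hom}(K,F)$ has kernel $\operatorname{Sym}^3U$. This gives (2).

For (3), choose $D_1=U\oplus W$, so that $K=W^*$. Filter $N$ and $F$ by the powers of the ideal $(U)$. Since $K$ kills $U$, we have $K\circ\operatorname{gr}^aN\subset\operatorname{gr}^aF$.

The pieces $\operatorname{gr}^3N\subset\operatorname{Sym}^3U$ and $\operatorname{gr}^2N\subset\operatorname{Sym}^2U\otimes W$ give the first two terms of (3). The piece $\operatorname{gr}^0N\subset\operatorname{Sym}^3W$ gives the last term, by Lemma 3(b).

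It remains to bound $\operatorname{gr}^1N$. The space $T=\operatorname{gr}^1F\subset\operatorname{Hom}(K,U)$ has dimension at most $v$. Elements of $\operatorname{gr}^1N$ are symmetric bilinear maps $\beta:K\times K\to U$ with $\beta(y,\cdot)\in T$ for all $y$. We show by induction, as in Cartan's prolongation inequality, that these maps form a space of dimension at most $\binom{\dim T+1}2$.

This is clear if $T=0$. Otherwise choose $x\in K$ such that $T'=\{\alpha\in T:\alpha(x)=0\}$ is a proper subspace of $T$. The map $\beta\mapsto\beta(x,\cdot)$ has rank at most $\dim T$. By symmetry, each $\beta$ in its kernel satisfies $\beta(y,\cdot)\in T'$ for all $y$. This completes the induction. ∎

## 3. General systems of quadrics

In this section we assume
$$n\ge10^7,\qquad n^2/7\le r\le(n^2-1)/3. \tag{4}$$

**Lemma 5.** *A general $Q$ has the following properties.*

(a) *$Q^\perp\cap UD_1=0$ for every $U\subset D_1$ with $\dim U\le200$.*

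(b) *$\dim(LV+Q)/Q>cn/4$ for every $L\subset V$ of dimension $c$ with $1\le c\le n/2$.*

*Proof.* (a) The quadrics in question depend on at most $400n<q$ parameters. Apply Lemma 1.

(b) We have $\dim LV=cn-\binom c2\ge3cn/4$. With $\rho=\lfloor cn/4\rfloor$,
$$(\dim LV-\rho)(r-\rho)\ge\frac{cn}2\Big(\frac{n^2}7-\frac{n^2}8\Big)>c(n-c)=\dim\operatorname{Gr}(c,V).$$
Apply Lemma 1 to $Q^\perp$, with the roles of $S_2$ and $D_2$ exchanged. ∎

**Proposition 6.** *For general $Q$, the scheme defined by any lift of $Q$ has a point of embedding dimension at least $n/2$.*

*Proof.* Put $m=5(n+1)\le d$. Let $\mathcal Y_j\subset\operatorname{Hilb}^j(\mathbb A^n)$ be the open set of schemes with embedding dimension less than $n/2$ at every point. For $j\le m$, Lemma 3(c) shows that their ideals need locally at most
$$n+n^2/8+n/4+(5n+5)^{3/2}\le0.13\,n^2$$
generators.

Every $Y\in\mathcal Y_j$ contains some $Y'\in\mathcal Y_{j-1}$. Given $Y'$, the scheme $Y$ is determined either by a new point or by a hyperplane in $I_{Y'}/\mathfrak m_aI_{Y'}$ for some $a\in Y'$. Hence
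$$\dim\mathcal Y_m\le0.13\,n^2m=0.65\,n^2(n+1)<4(n+1)q .$$

Consider those $Y\in\mathcal Y_m$ for which $S_{\le2}\to\mathcal O_Y$ is surjective. For them
$$F_Y=\{\eta_2:\eta\in I_Y^\perp,\ \eta_0=\eta_1=0\}$$
has dimension at least $m-n-1=4(n+1)$. Stratify by this dimension and apply Lemma 1 with $c=0$. For general $Q$, no $F_Y$ is contained in $Q^\perp$.

If a lift of $Q$ had embedding dimension less than $n/2$ everywhere, any subscheme $Y$ of length $m$ would be of this kind. It would satisfy $F_Y\subset Q^\perp$, a contradiction. ∎

Call $F\subset D_2$ *$c$-reachable* if there is a chain
$$0=F_0\subset F_1\subset\dots\subset F_t=F,\qquad F_i=F_{i-1}+\partial C_i,$$
with cubics $C_i$ and increments $u_i=\dim F_i/F_{i-1}\le n-c$. Steps with $u_i=0$ may be omitted.

**Proposition 7.** *Let $Q$ be general and $1\le c\le n/2$. Every $c$-reachable $F$ with $\operatorname{rk}(Q,F)\le c$ has $\dim F<5c$.*

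*Proof.* Suppose otherwise. Stop the chain at the first $F_t$ of dimension $m\ge5c$. Then $\operatorname{rk}(Q,F_t)\le c$. By Lemma 5(a), for all $i<t$,
$$\dim F_i<5c,\qquad \dim(F_i\cap UD_1)\le c\quad\text{whenever }\dim U\le200. \tag{5}$$

Fix $c$ and positive increments $u_1,\dots,u_t$ with sum $m$. There are finitely many choices. Let $\mathcal F$ be the constructible set of endpoints of chains that have these increments and satisfy (5). It does not depend on $Q$.

Put $\theta=q_0-c$, so that $n^2/6\le\theta\le0.17n^2$. By Lemma 1, it suffices to prove $\dim\mathcal F<(m-c)\theta$.

Consider a step with increment $u$. The space $K=\{x\in V:x\circ C_i\in F_{i-1}\}$ has codimension $u$. Given $F_{i-1}$, we choose $K$ and then $C_i$. So the step depends on at most
$$b(u)=u(n-u)+\max\dim N$$
parameters. Here $N$ is as in Lemma 4, and the maximum runs over all $K$ of codimension $u$ and all systems satisfying (5). It is therefore enough to prove
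$$\sum_i\big(u_i\theta-b(u_i)\big)>c\theta. \tag{6}$$

*Case $u\le200$.* By (3) and (5),
$$b(u)\le200n+\binom{202}3+20100n+\frac{n^2}8+\frac n4+(2.5n)^{3/2}\le0.13n^2 .$$

*Case $200<u\le0.8n$.* By (2),
$$\frac{b(u)}u\le n+\frac{(0.8n+2)^2}6+\frac{2.5n^2}{200}\le0.13n^2 .$$

In both cases $u\theta-b(u)\ge0.036\,un^2$.

*Case $0.8n<u\le n-c$.* By (1) and (2), and since $n-u\ge c$,
$$u\theta-b(u)\ge(n-u)\Big(\frac{u(n+u+3)}6-u-5c\Big)-uc\ge c\,(0.24n^2-5n)>c\theta .$$

Thus every summand in (6) is positive, and a single step of the third kind proves (6). If there is no such step, the sum is at least $0.036\,mn^2\ge0.18\,cn^2>c\theta$. ∎

## 4. Proof of Theorem A

### Every lift is trivial

Shafarevich's theorem covers $3\le r<n^2/7$. So assume (4), let $Q$ be general, and let $J$ be a lift of $Q$. We show that $J$ is trivial.

By Proposition 6, we may translate so that the origin is a point of embedding dimension at least $n/2$. Then $J\subset\mathfrak m$. For each $f\in Q$ there is a unique $\varphi(f)\in V$ with
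$$f+\varphi(f)\in J.$$
Put $L=\varphi(Q)$ and $c=\dim L$. Since $L\subset J+\mathfrak m^2$, we have $c\le n/2$.

If $c=0$, then $J\supset(Q)=I_Q$ by Lemma 2. The colengths agree, so $J=I_Q$. We assume $c\ge1$ and derive a contradiction.

Let $\omega=J^\perp\subset S^*$. For a submodule $M\subset\omega$, put
$$F(M)=\sum_{\eta\in M}\partial\eta_3 .$$
Equivalently, $F(M)$ is the space of quadratic parts of elements of $V\circ M$.

**Step 1: $\operatorname{rk}(Q,F(\omega))\le c$.** The homogeneous quadrics in $\ker\varphi$ belong to $J$. So they annihilate the quadratic part of every element of $\omega$. They have codimension $c$ in $Q$.

**Step 2: $F(\omega)$ is $c$-reachable.** Decompose $\omega=\bigoplus_a\omega_a$ according to support, and take a composition series of $\omega$. Each step has the form $M\subset M+k\eta$, where $\eta\in\omega_a$ and $\mathfrak m_a\circ\eta\subset M$ for some point $a$. It replaces $F(M)$ by $F(M)+\partial\eta_3$.

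Suppose $a=0$. For $\ell=\varphi(f)\in L$,
$$\ell\circ\eta=-f\circ\eta\in V\circ(V\circ\eta)\subset V\circ M .$$
Hence $L\circ\eta_3\subset F(M)$, and the increment is at most $n-c$.

Suppose $a\ne0$. A linear form not vanishing at $a$ acts invertibly on $M\cap\omega_a$. Thus $M\cap\omega_a\subset V\circ M$. For $x\in V$ with $x(a)=0$ we have $x\circ\eta\in M\cap\omega_a$, and so $x\circ\eta_3\in F(M)$. The increment is at most $1\le n-c$.

**Step 3: there are few cubic parts.** By Proposition 7, $\dim F(\omega)<5c$. Every $\eta_3$ with $\eta\in\omega$ lies in $F(\omega)^{(1)}$. By Lemma 3(b),
$$\dim\{\eta_3:\eta\in\omega\}<(5c)^{3/2}.$$

**Step 4: there are many cubic parts.** Let $E=\{\eta\in\omega:\eta_0=\eta_1=0\}$. Since $J$ is a lift, $\eta\mapsto\eta_2$ is an isomorphism $E\to Q^\perp$. The degree-one part of $(f+\varphi(f))\circ\eta=0$ reads
$$f\circ\eta_3+\varphi(f)\circ\eta_2=0 .$$
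So if $\eta\in E$ and $\eta_3=0$, then $\eta_2$ annihilates $LV+Q$. By Lemma 5(b),
$$\dim\{\eta_3:\eta\in E\}\ge\dim(LV+Q)/Q>cn/4 .$$

Steps 3 and 4 give $n^2<2000c\le1000n$, which is false. Thus every lift is trivial, and $\mathcal V_{n,r}$ is a component.

### The endpoint

Let $r=(n^2-1)/3$. Then $nq=\dim S_3$. By Lemma 2, the ideal $I_Q$ is generated by $Q$ and has no linear syzygies, for general $Q$.

All syzygies therefore have coefficients in $\mathfrak m^2$, which annihilates $\mathfrak m/I_Q$. So every linear map $Q\to\mathfrak m/I_Q$ extends to an element of the tangent space $\operatorname{Hom}_S(I_Q,S/I_Q)$. This space has dimension at least $q(n+r)>qr+n$. The Hilbert scheme is thus singular at a general point of this component, so the component is generically nonreduced.

### The remaining values

These cases are due to Shafarevich; we include a proof. For $r\le2$, the locus is a proper subset of the smoothable component.

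If $r>(n^2-1)/3$, then $VQ\ne S_3$ for every $Q$. So $\partial C\subset Q^\perp$ for some cubic $C\ne0$. Since $r>n$, we can write $Q^\perp=P\oplus k\varepsilon$ with $\partial C\subset P$. The submodules
$$D_0+D_1+P+k(\varepsilon+tC)$$
define a flat deformation of $S/I_Q$ to local algebras with $\mathfrak m^3\ne0$. Hence $\mathcal V_{n,r}$ is not a component. ∎

## 5. Proof of Theorem B

The condition $r\ge\binom n2-2$ is equivalent to $q\le n+2$.

If $\mathcal V_{n,r}$ is smoothable, then $qr+n<nd$, that is, $r(q-n)<n^2$. The numbers $r$ and $q-n$ have sum $\binom n2$. If both are at least $3$, their product is at least $3\big(\binom n2-3\big)$, which is at least $n^2$ for $n\ge6$. This proves necessity.

The case $r\le2$ is known, so assume $q\le n+2$. It suffices to show that $\pi$ is dominant on configurations of $d$ distinct points. As in [EV] and [Z], we find a configuration where its differential is surjective.

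### A criterion

Let $\Sigma\subset\mathbb A^n$ be an affinely spanning set for which $\widetilde Q=I(\Sigma)\cap S_{\le2}$ has dimension $q$. Choose a set $X\subset\Sigma$ of $d$ points imposing independent conditions on $S_{\le2}$. Then $X\in\mathcal U$, and $S_2/\pi(X)=k^X/S_{\le1}$.

Moving the points with velocities $\xi_p$ gives the tangent vector
$$f\mapsto(-df_p(\xi_p))_{p\in X}\quad\text{in }\operatorname{Hom}(\widetilde Q,k^X/S_{\le1}).$$
By duality, $d\pi$ is surjective at $X$ if and only if the following holds.

> $(*)$ Suppose that $g_p\in\widetilde Q$ is singular at $p$ for each $p\in X$, and that $\sum_p\ell(p)g_p=0$ for all $\ell\in S_{\le1}$. Then every $g_p$ is zero.

This criterion is valid in every characteristic.

**The case $q\le n$.** Take $\Sigma=\{\pm1\}^q\times\mathbb A^{n-q}$. Then $\widetilde Q=\langle x_i^2-1:i\le q\rangle$. No nonzero member is singular at a point of $\Sigma$.

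**The case $q=n+1$.** In the hyperplane $\sum x_i=2$ of $k^{n+1}$, take the $d=\binom{n+1}2$ points $e_i+e_j$ with $i<j$. The products $x_ix_j$ separate them, and the polynomials $x_i^2-x_i$ form a basis of $\widetilde Q$. A member singular at $p$ has the form
$$g_p=\lambda_p\sum_i(2p_i-1)(x_i^2-x_i).$$
The relations in $(*)$ give $\sum_p\lambda_p(2p_i-1)p_j=0$ for all $i,j$. Taking $i=j$ gives $\sum_p\lambda_pp_j=0$. Taking $i\ne j$ then gives $\lambda_{e_i+e_j}=0$.

### The case $q=n+2$

Let $v_0,\dots,v_q$ be nonzero vectors spanning $k^2$. Put
$$A=\Big\{x\in k^{q+1}:x_0=1,\ \sum x_iv_i=0\Big\},\qquad\Sigma=A\cap\{\pm1\}^{q+1}.$$
If $\Sigma$ is nonempty, then $A\cong\mathbb A^n$.

**Lemma 8.** *In any characteristic other than $2$, condition $(*)$ holds provided that:*

(i) *each line through $0$ contains $v_i$ for at most three indices $i$;*

(ii) *$\Sigma$ affinely spans $A$, and the $x_i^2-1$ for $1\le i\le q$ form a basis of $\widetilde Q$.*

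*Proof.* Write $g_p=\sum_{i=0}^q a_ix_i^2$ with $\sum a_i=0$. If $g_p$ is singular at $p$, the form $\sum a_ip_ix_i$ vanishes on $\{\sum x_iv_i=0\}$. Hence $a_i=p_i\lambda_p(v_i)$ for some $\lambda_p\in(k^2)^*$.

Put $M_{ij}=\sum_pp_ip_j\lambda_p$. Then
$$M_{ij}=M_{ji},\qquad M_{ij}(v_i)=0,\qquad\sum_jM_{ij}\otimes v_j=0 .$$
The middle equation is the relation in $(*)$ for $\ell=x_j$.

It follows that $M_{ij}=0$ whenever $v_i,v_j$ are independent. Also $M_{ii}=\sum_p\lambda_p$ does not depend on $i$ and kills every $v_i$, so it is zero.

On a class of proportional vectors $v_i=t_iv$, the matrix $(t_it_jM_{ij})$ is symmetric with zero diagonal and zero row sums. Its size is at most three, so it vanishes. Thus $M=0$. Since $X$ imposes independent conditions on quadrics, all $\lambda_p$ vanish. ∎

**Construction for $q\ge8$, $q\ne9$.** Divide $x_1,\dots,x_q$ into groups numbered $0,1,\dots,b$. Group $0$ has size $s_0=3$, and its coordinates get the vector $w_0=(1,0)$. For $g\ge1$, group $g$ has size $s_g\in\{2,3\}$ and gets the vector $w_g=(g,1)$. The coordinate $x_0$ gets $v_0=\sum_{s_g=3}w_g$, the sum including $g=0$. Choose the sizes as follows.

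- If $q=2b+4$ with $b\ge2$, take $s_b=3$ and the other $s_g=2$ for $g\geq 1$. Then $v_0=(b+1,1)$.
- If $q=2b+5$ with $b\ge3$, take $s_1=s_3=3$ and the other $s_g=2$ for $g\geq 1$. Then $v_0=(5,2)$.

Condition (i) holds in both cases.

To check (ii), write the coordinate sum of group $g$ as $2t_g+2-s_g$. On a sign vector, $t_g+1$ is the number of plus signs in that group. Let $y_g$ be the projection of group $g$ to its sum-zero subspace $W_g$. Then
$$A=\Lambda\times\prod_g W_g,\qquad\Lambda=\Big\{t:\sum t_gw_g=0\Big\}.$$
The space $\Lambda$ has basis $\rho_g=e_0+e_g-e_{g+1}$ for $1\le g<b$. All the values
$$t=0,\qquad t=\pm\rho_g,\qquad t=\rho_g+\rho_h\quad(g\ne h) \tag{7}$$
occur on $\Sigma$.

For a group of size three, its three equations $x_i^2=1$ eliminate the three quadratic monomials in $y_g$. For a group of size two, its two equations eliminate $y_g^2$ and $t_gy_g$. So the $q$ equations are independent. Modulo them, each polynomial of degree at most two has a unique expression
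$$P(t)+\sum_g\langle \ell_g(t),y_g\rangle+\sum_{g<h}B_{gh}(y_g,y_h).$$
Here $\deg P\le2$ and $B_{gh}$ is bilinear. The map $\ell_g:\Lambda\to W_g^*$ is affine, and is taken modulo $t_g$ when $s_g=2$.

Suppose this expression vanishes on $\Sigma$. The product of the symmetric groups on the groups preserves $\Sigma$, and the summands lie in distinct isotypic components. So each summand vanishes on $\Sigma$.

The points (7) force $P=0$. At a value of $t$ for which group $g$ contains both signs, the possible $y_g$ span $W_g$. Taking $t=0$ therefore gives $B_{gh}=0$ and $\ell_g(0)=0$.

If $s_g=3$, then $\ell_g$ also vanishes at one of $\pm\rho_h$ for each $h$, so $\ell_g=0$. If $s_g=2$, then $\ell_g$ vanishes at $\rho_h$ for $h\ne g-1,g$, and at $\rho_{g-1}+\rho_g$ when both are defined. These span the hyperplane $t_g=0$, so $\ell_g=0$ modulo $t_g$.

Thus the expression is zero. A nonzero affine function has a nonzero expression, so $\Sigma$ also spans $A$. This proves (ii).

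**Construction for $q=9$.** The map $\pi$ on configurations is defined over $\mathbb Z$, and surjectivity of its differential is an open condition. So it suffices to find an example in characteristic $3$.

Take ten coordinates $a_1,a_2,a_3,b_1,b_2,b_3,y_1,y_2,z_1,z_2$, with $x_0=a_1$. Put $\alpha=\sum a_i$ and $\beta=\sum b_i$, and impose
$$y_1+y_2=\alpha+\beta,\qquad z_1+z_2=\alpha-\beta .$$
Condition (i) holds. In characteristic $3$, every sign vector $(a,b)$ extends to a solution in signs.

Put $\gamma=y_1-y_2$ and $\delta=z_1-z_2$. The nine differences of squares are independent. Modulo them, every quadratic form has a unique expression
$$P(a,b)+\gamma\,\lambda(a,b)+\delta\,\mu(a,b)+\kappa\gamma\delta .$$
Here $P$ is a combination of $a_1^2$ and squarefree quadratic monomials. The linear forms $\lambda$ and $\mu$ are taken modulo $\alpha+\beta$ and $\alpha-\beta$ respectively.

If the expression vanishes on $\Sigma$, so does each term, by the symmetries $\gamma\mapsto-\gamma$ and $\delta\mapsto-\delta$. Then $P$ vanishes on $\{\pm1\}^6$, so $P=0$.

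The form $\lambda$ vanishes on the sign vectors with exactly three plus signs. These span the hyperplane $\alpha+\beta=0$, so $\lambda=0$ modulo $\alpha+\beta$. Replacing $b$ by $-b$ handles $\mu$. The point $a=b=(1,1,1)$ gives $\kappa=0$. Finally, $a_1$ times a nonzero linear form has a nonzero expression, so $\Sigma$ spans $A$. This proves (ii), and Theorem B follows. ∎

## 6. Proof of Theorem C

We use the small tangent space method of [IE]. For $n\ge17$, Shafarevich's theorem covers $3\le r\le3n-9$. So put $s=n-3$ and $r_0=r-s-2$, and assume
$$2s-1\le r_0<(s^2-1)/3.$$

Call a linear map $\varphi:Q\to V$ *admissible* if every linear syzygy $\sum v_af_a=0$ of $Q$ gives $\sum v_a\varphi(f_a)\in Q$. Derivations with constant coefficients are admissible. We construct $Q$ with $VQ=S_3$ and no other admissible maps.

### Construction

Write $V=X\oplus Z$ with $\dim X=s$ and $\dim Z=3$. Take a general $Q_0\subset\operatorname{Sym}^2X$ of codimension $r_0$. Take a general basis $x_1,\dots,x_s$ of $X$, with dual basis $y_1,\dots,y_s$. Then:

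1. $XQ_0=\operatorname{Sym}^3X$, and $Q_0$ has a nonzero linear syzygy.
2. $Q_0$ contains no nonzero reducible quadric, and $Q_0\cap(x_iX+x_jX)=0$.
3. The map $Q_0\to k^s$, $f\mapsto(f(y_i))_i$, is surjective.
4. No nontrivial combination of the maps $\varphi_i:f\mapsto f(y_i)x_i$ is admissible for $Q_0$.

The first three follow from Lemma 2 and dimension counts.

The fourth is an open condition on the basis, so one example suffices. Choose a nonzero syzygy $\sum v_a\otimes f_a$ and a basis for which $v=\sum f_a(y_1)v_a\ne0$. For $0\neq\ell\in X$, the map $\psi_\ell:f\mapsto f(y_1)\ell$ is not admissible, because $\ell v\notin Q_0$.

Now use the dual basis $y_1,\ y_1+ty_2,\dots,\ y_1+ty_s$. The corresponding basis of $X$ is $x_1-t^{-1}\sum_{i\ge2}x_i,\ x_2/t,\dots,x_s/t$. As $t\to0$, the associated maps satisfy
$$t\varphi_i\to\psi_{x_i}\quad(i\ge2),\qquad\sum_i\varphi_i\to\partial/\partial x_1-\psi_{x_1}.$$
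These limits are independent modulo admissible maps. This proves property 4.

Choose general $\zeta_1,\dots,\zeta_s\in Z^*$, put $Z_i=\ker\zeta_i$, and let $z_{ij}$ span $Z_i\cap Z_j$. Let $Q_2\subset\operatorname{Sym}^2Z$ be general of dimension four. Put
$$Q_1=\bigoplus_i x_iZ_i,\qquad Q=Q_0\oplus Q_1\oplus Q_2 .$$
This space has codimension $r$.

For $i\ne j$ we have $x_ix_jZ\subset XQ_1$. With property 3, this gives $Z\cdot\operatorname{Sym}^2X\subset VQ$. Also $ZZ_i+Q_2=\operatorname{Sym}^2Z$, and $ZQ_2=\operatorname{Sym}^3Z$ by Lemma 2. Hence $VQ=S_3$.

### Admissible maps

We use three kinds of syzygies:

- (S1) $x_j(x_iz_{ij})=x_i(x_jz_{ij})$.
- (S2) $Z_if\subset XQ_1$, if $f\in Q_0$ has no square term other than $x_i^2$.
- (S3) $x_ig\in ZQ_1$, if $g\in Q_2$ vanishes at $\zeta_i$.

As $i$ varies, these $f$ span $Q_0$ and these $g$ span $Q_2$. Since $Q$ is graded by degree in $Z$, it suffices to treat admissible maps that are homogeneous for this grading.

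*Degree $1$.* Here $\varphi:Q_0\to Z$, and (S2) gives $Z_i\varphi(f)\subset Q_2$. The condition $Z_iz\subset Q_2$ has codimension four, and $[z]$ has two parameters. As $Q_2$ is general, $\varphi=0$.

*Degree $-2$.* Here $\varphi:Q_2\to X$, and (S3) gives $x_i\varphi(g)\in Q_0$. So $\varphi=0$ by property 2.

*Degree $-1$.* By (S1) and property 2, $\varphi(x_iz)=\alpha_i(z)x_i$, where the $\alpha_i\in Z_i^*$ agree on intersections. Choose $\alpha\in Z^*$ extending $\alpha_1$ and $\alpha_2$. It extends every $\alpha_i$, since $z_{i1},z_{i2}$ span $Z_i$ for $i\ge3$. Subtracting the corresponding derivation, we may assume $\varphi(Q_1)=0$.

By (S3), $g(\zeta_i)=0$ now implies $\varphi(g)(\zeta_i)=0$. So for $g,g'\in Q_2$, the cubic $g\varphi(g')-g'\varphi(g)$ vanishes at $s\ge10$ general points, and is zero. General $g,g'$ are coprime, so $\varphi=0$.

*Degree $0$.* Define $T_i:Z_i\to Z$ by $T_i(z)=\varphi(x_iz)$. By (S1), $\zeta_j(T_iz_{ij})=0$. Use the cross product $Z^*\times Z^*\to Z$ given by a volume form. The conic $\zeta\mapsto\zeta(T_i(\zeta_i\times\zeta))$ vanishes at all $\zeta_j$, hence identically. Thus $T_iz\in kz$ for every $z\in Z_i$, and $T_i$ is a scalar. Subtracting a derivation, we may assume $\varphi(Q_1)=0$.

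Now (S2) gives $Z_i\varphi(f)\subset Q_1$, so $\varphi(f)\in kx_i$ for such $f$. In particular $\varphi$ kills quadrics with no square terms. Hence $\varphi|_{Q_0}$ is a combination of the $\varphi_i$, and it vanishes by property 4.

### Conclusion

The degree $-1$ part of $\operatorname{Hom}_S(I_Q,S/I_Q)$, in the standard grading, therefore consists of derivations. A nonzero element of degree $-2$, multiplied by a linear form, would give an admissible map of rank one. But every nonzero derivation has rank at least two on $Q_1$.

The degree-zero part has dimension $qr$, and no other degrees occur. So the tangent space has dimension $qr+n=\dim\mathcal V_{n,r}$. Hence $\mathcal V_{n,r}$ is a generically reduced component. ∎
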